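# Optimal regularity for thin and degenerate obstacle problems of Monge–Ampère equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal regularity in the thin obstacle problem for the Monge–Ampère equation. In every dimension, convex solutions are $C^{1,1/3}$ near the contact set, on each side of the hypersurface carrying the obstacle. For an arbitrary $C^4$ convex lower obstacle and a compact contact set, we show that the solution is $C^{1,1/(k+1)}$ near every contact point where the Hessian of the obstacle has corank at most $k\le n-1$. Examples show that none of these exponents can be improved.

## 1. Introduction

Solutions of the thin obstacle (Signorini) problem for the Laplacian are $C^{1,1/2}$ on each side of the obstacle. This optimal result is due to Athanasopoulos and Caffarelli [AC]; see [FR] for later developments. For the Monge–Ampère equation, optimal regularity is known for two kinds of obstacles. Smooth uniformly convex obstacles lead to $C^{1,1}$ solutions [L, LLP]. The zero obstacle, which is dual to an isolated singularity, leads to the exponent $C^{1,1/n}$ [S, HTW, JTX].

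Between these two cases lie the obstacles supported on a submanifold, and their Legendre transforms, whose Hessians are degenerate but not zero. Singularities along a segment were studied in [JX], where the Hessian is bounded by the reciprocal of the distance to the segment. Lower dimensional obstacles were used in [M2, MR, RS] to construct singular solutions motivated by mirror symmetry and optimal transport. Rakshit and Sen [RS, Section 3] observed that in the plane a partial Legendre transform links the thin obstacle problem to the classical Signorini problem, and left this link for further study. That reduction needs two variables and a constant right hand side. As far as we know, no $C^{1,\alpha}$ estimate up to the obstacle has been obtained for $n\ge3$.

Our first problem is
$$
\begin{cases}
u\le \varphi & \text{on } \Gamma,\\
\det D^2u\ge f & \text{in } B_1,\\
\det D^2u= f & \text{in } B_1\setminus\Lambda,\qquad \Lambda:=\{x\in\Gamma: u=\varphi\}.
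\end{cases}\tag{1.1}
$$
Here $n\ge2$, $u$ is convex, $\det D^2u$ is the Monge–Ampère measure, $\varphi=\varphi(x')$, and
$$\Gamma=\{(x',x_n)\in B_1: x_n=\gamma(x')\},\qquad \gamma(0)=0,\quad \nabla\gamma(0)=0 .$$
Such solutions are produced by Perron's method [MR, Proposition 2.1]. We assume that $f$ is smooth and positive, and that for some $M\ge1$
$$\|u\|_{C^{0,1}}+\|\log f\|_{C^2}+\|\varphi\|_{C^4}+\|\gamma\|_{C^4}\le M,\tag{1.2}$$
$$D^2\varphi(0)-y_nD^2\gamma(0)\ge M^{-1}I\quad\text{for all } y\in\partial u(B_1).\tag{1.3}$$
When $\Gamma$ is flat, (1.3) just says that the obstacle is uniformly convex at $0$.

Our main result is as follows.

**Theorem 1.1.** *Let $u$ solve (1.1), with (1.2), (1.3) and $0\in\Lambda$. There are $c,C>0$, depending only on $n$ and $M$, such that $u$ is smooth in $B_c\setminus\Lambda$ and*
$$|D^2u(x)|\le C\operatorname{dist}(x,\Gamma)^{-2/3}\quad\text{in } B_c\setminus\Gamma.\tag{1.4}$$
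*Consequently $u$ is $C^{1,1/3}$ up to $\Gamma$ on each side of $\Gamma$ in $B_{c}$, with norm at most $C$.*

Neither strict convexity nor symmetry of $u$ is assumed.

Our second problem has a lower obstacle. Let $\Omega$ be a convex domain, let $g$ be smooth and positive, and let $\psi\in C^4(\Omega)$ be any convex function. We consider convex solutions of
$$
\begin{cases}
v\ge\psi,\quad \det D^2v\le g & \text{in }\Omega,\\
\det D^2v=g & \text{in }\Omega\setminus K,\qquad K:=\{v=\psi\}.
\end{cases}\tag{1.5}
$$

**Theorem 1.2.** *Let $v$ solve (1.5), let $y_0\in K$, and let $\ell$ be the tangent plane of $\psi$ at $y_0$. Assume that $\{v=\ell\}$ is a compact subset of $\Omega$. Then $v$ is $C^{1,1/n}$ near $y_0$. If $\operatorname{rank}D^2\psi(y_0)\ge n-k$ with $0\le k\le n-1$, then $v$ is $C^{1,1/(k+1)}$ near $y_0$.*

Since $\{v=\ell\}\subset K$, the compactness assumption holds whenever $K$ is compact. It cannot be dropped, because of the merely Lipschitz solutions of $\det D^2v=1$ in [CY].

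**Theorem 1.3.** *For every $n\ge2$, the exponent $1/3$ in Theorem 1.1 and the exponents $1/(k+1)$, $1\le k\le n-1$, in Theorem 1.2 are optimal. This is so even for $f=g=1$, flat $\Gamma$, and quadratic obstacles.*

The Legendre transform brings both problems to a common form. Our main tool is the vector field
$$q=x-\nabla\psi(\nabla u),$$
which vanishes on the contact set and whose components solve the linearized equation up to controlled errors. (A scalar function of this kind is used for the Neumann problem in [JT, Lemma 3.4].) We use $|q|$ as a weight in Pogorelov's computation [P] and prove $|q|\,|D^2u|\le C$. The first power of $|q|$ is what gives the sharp exponents. It can be reached because a large eigenvalue of $D^2u$ forces a small one, and a small eigenvalue makes $|q|^{1+\delta}$ a very strict subsolution. The regularity of the free boundary is not treated here.

The paper is organized as follows. Section 2 fixes the common setting and lists some known lemmas. In Section 3 we prove strict convexity near the contact set and reduce both problems to that setting. Section 4 describes the shape of the sections that avoid the contact set, and Section 5 contains the weighted estimate. The examples for Theorem 1.3 are in Section 6. Theorems 1.1 and 1.2 are proved in the last section.

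## 2. Preliminaries

For $y\in\partial u(x)$, the section of height $h$ is
$$S_h(x)=\{z: u(z)<u(x)+y\cdot(z-x)+h\}.$$
A *face* of $u$ is a set $\{u=\ell\}$, where $\ell$ is a supporting affine function. Lebesgue measure is denoted by $|\cdot|$.

**Definition 2.1.** Let $0<\rho\le1$, $M\ge1$, and let $\sigma$ be positive and nondecreasing on $(0,\rho)$. Let $u$ be convex in $B_\rho$ with $u(0)=0$, and let $\Lambda\ni0$ be relatively closed in $B_\rho$. Let $Y\subset B_M$ be an open convex set containing the $1/M$-neighborhood of $\partial u(B_\rho)$, and let $\psi$ be convex on $Y$ with $\|\psi\|_{C^4(Y)}\le M$. We call $(u,\psi,\Lambda)$ *admissible* if:

- **(A1)** for $x\in\Lambda$ and $y\in\partial u(x)$, we have $\nabla\psi(y)=x$ and $u(x)+\psi(y)=x\cdot y$;
- **(A2)** in $B_\rho\setminus\Lambda$ the function $u$ is smooth, $u+\psi(\nabla u)<x\cdot\nabla u$, and $\det D^2u=F(x,\nabla u)$, where $\|\log F\|_{C^2(B_\rho\times Y)}\le M$;
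- **(A3)** $u(z)-2u(z/2)\ge\sigma(|z|)$ for $0<|z|<\rho$.

Positive constants depending only on $n,\rho,M,\sigma$ are called universal and are denoted by $c$, $C$.

The next three lemmas are well known; see [F, G].

**Lemma 2.2.** *If $w$ is convex and $\det D^2w\ge\lambda>0$ in an open convex set $U$, then $|U|\le C(n,\lambda)(\operatorname{osc}_Uw)^{n/2}$.*

**Lemma 2.3.** *Let $U$ be bounded, open and convex, and let $w\in C(\overline U)$ be convex with $w=0$ on $\partial U$. Let $\ell$ be affine with $\ell>-a$ in $U$. If $y_1,z\in U$ satisfy $\ell(y_1)=0$ and $\ell(z)=b>0$, then*
$$|w(y_1)|^n\le C(n)\frac ab\,|U|\,|\partial w(U)|.$$

*Proof.* The statement is affine invariant, so by John's lemma we may assume $B_1\subset U\subset B_n$. Then $|\nabla\ell|\ge b/(2n)$, so $\operatorname{dist}(y_1,\partial U)\le 2na/b$. Now apply Alexandrov's maximum principle. ∎

**Lemma 2.4** (Caffarelli [C1, C2, C3]). *Suppose $0<\lambda\le\det D^2u\le\lambda^{-1}$ in an open convex set $U$.*

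*(i) A face of $u$ with more than one point has no extreme point in $U$.*

*(ii) If $u$ is strictly convex, then $u\in C^{1,\alpha}_{loc}$ for some $\alpha>0$, and $u\in C^{2,\alpha}_{loc}$ if the right hand side is $C^\alpha$. On compact subsets of a normalized section, the estimates depend only on $n$, $\lambda$, the distance to the boundary and, for the second one, the $C^\alpha$ norm of the right hand side.*

By Schauder theory, strictly convex solutions of $\det D^2u=F(x,\nabla u)$ with $F$ smooth and positive are therefore smooth. We need (ii) in the following form, where $v$ is the Legendre transform of $u$.

**Lemma 2.5.** *Let $S=S_h(x)\subset B_1$ be compactly contained in the domain of $u$. Suppose that in $S$ the function $u$ is smooth, $|\nabla u|\le M$, and $\det D^2u=F(\cdot,\nabla u)$ with $\|\log F\|_{C^{0,1}}\le M$. Put $y=\nabla u(x)$ and $A=D^2u(x)$. There is $c_0=c_0(n,M)\in(0,1)$ such that*
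$$E:=y+\{\zeta: A^{-1}\zeta\cdot\zeta\le c_0^2h\}\subset\nabla u(S),\qquad \tfrac12A^{-1}\le D^2v\le2A^{-1}\ \text{ in }E.$$

*Proof.* Let $P$ be a linear map such that $P^{-1}(S-x)$ is normalized, and let
$$\tilde u(z)=h^{-1}\big[u(x+Pz)-u(x)-y\cdot Pz\big].$$
Since $|S|$ is comparable to $h^{n/2}$, $\det D^2\tilde u$ is a constant comparable to $1$ times $F(x+Pz,\,y+hP^{-T}\nabla\tilde u)$. We have $\|P\|\le C$. Also $\|hP^{-T}\|\le C$, because $|\nabla u|\le M$ and the image of $\nabla\tilde u$ contains a ball $B_c$.

The origin is at distance at least $c$ from the boundary of the normalized section. By Lemma 2.4, near the origin $\tilde u$ is $C^{1,\alpha}$, so the right hand side is $C^\alpha$, and so $\|\tilde u\|_{C^{2,\alpha}(B_c)}\le C$. The equation then gives $D^2\tilde u\ge cI$ there. The conclusion follows for $\tilde u$, and it is affine invariant. ∎

## 3. Strict Convexity Lemmas

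In this section we show that both problems give admissible triples. We start with some consequences of (A3).

**Lemma 3.1.** *Let $u$ be convex and $M$-Lipschitz in $B_\rho$, with $u(0)=0$ and (A3). Put*
$$h_0=\min\{1,\tfrac12\sigma(\rho/2)\},\qquad \rho_1=\min\{\rho/4,\ h_0/(2M)\}.$$

*(i) If $x\ne0$ and $y\in\partial u(x)$, then $\sigma(|x|)\le x\cdot y-u(x)\le2M|x|$.*

*(ii) If $|x|\le\rho_1$, then $S_{h_0}(x)\subset B_{\rho/2}$.*

*(iii) Suppose also that $\det D^2u$ lies between two positive constants outside a closed set $\Lambda$, and that $u$ is not affine on any segment with an endpoint in $\Lambda$. Then every face that meets $B_{\rho_1}$ is a single point.*

*Proof.* The lower bound in (i) follows from $u(x/2)\ge u(x)-x\cdot y/2$, and the upper bound is clear.

For (ii), let $w\ge0$ be $u$ minus its supporting function at $x$. Then $w(0)\le h_0$. For $|z|=\rho/2$ we have $w(z)-2w(z/2)+w(0)\ge2h_0$, and hence $w(z)\ge h_0$.

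The faces in (iii) are compact by (ii). If one of them had more than one point, its extreme points would lie in $\Lambda$ by Lemma 2.4(i). This contradicts the assumption. ∎

The next lemma is a variant of [JT, Lemmas 4.1 and 4.2]. We prove it by the volume argument of [C4, M1], which is also used in [RS].

**Lemma 3.2.** *Let $u$ be convex and $M$-Lipschitz in $B_1$, with $u(0)=0$, $\det D^2u\ge1/M$, and $u(x',0)\le M|x'|^2$ for $|x'|<1/M$. Then (A3) holds in $B_{1/2}$, with $\sigma$ depending only on $n$ and $M$.*

*Proof.* This class of functions is compact under uniform convergence. So it is enough to show that $u$ is not affine on a segment $[0,z]$.

Suppose it is, and choose $y\in\partial u(z/2)$ with the largest last coordinate. Then $w=u-y\cdot x$ is nonnegative and vanishes on $[0,z]$, and $w(z/2+te_n)=o(t)$ as $t\to0^+$. The quadratic bound forces $y'=0$. Thus for small $h$ the convex set $\{w\le h\}$ contains the segment $[0,z]$, the disc $\{|x'|\le\sqrt{h/M},\,x_n=0\}$, and a point $z/2+t_he_n$ with $t_h/h\to\infty$.

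Its volume is therefore at least $c_zh^{(n-1)/2}$ if $z_n\neq0$, and at least $c_zh^{(n-2)/2}t_h$ if $z_n=0$. Both bounds contradict Lemma 2.2 as $h\to0$. ∎

**Proposition 3.3.** *In the situation of Theorem 1.1, subtract an affine function of $x'$ from $u$ and $\varphi$ so that $\varphi(0)=0$ and $\nabla\varphi(0)=0$. For a suitable $\rho_0=\rho_0(n,M)$, put*
$$\psi(y)=\max_{|x'|\le\rho_0}\{x'\cdot y'+\gamma(x')y_n-\varphi(x')\}.\tag{3.1}$$
*Then $(u,\psi,\Lambda)$ is admissible in a small ball, with parameters depending only on $n$ and $M$. Moreover, for $y\in Y$ the point $z=\nabla\psi(y)$ lies on $\Gamma$, and*
$$\psi(y+\zeta)\ge\psi(y)+z\cdot\zeta+c|\zeta^T|^2\quad\text{if } y+\zeta\in Y,\tag{3.2}$$
*where $\zeta^T$ is the projection of $\zeta$ on the tangent space $T_z\Gamma$.*

*Proof.* Let $J$ be the smallest interval containing $\{y_n:y\in\partial u(B_1)\}$. By (1.3) we can choose $\rho_0$ so that $(x',\gamma(x'))\in B_{1/2}$ and $D^2\varphi-tD^2\gamma\ge I/(2M)$ whenever $|x'|\le\rho_0$ and $\operatorname{dist}(t,J)\le\rho_0$. Let
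$$Y=\{|y'|<\rho_0/(4M),\ \operatorname{dist}(y_n,J)<\rho_0\}.$$
For $y\in Y$ the function maximized in (3.1) is uniformly concave. Its maximum point $z'$ satisfies $|z'|<\rho_0/2$ and is a $C^3$ function of $y$. Since $\nabla\psi(y)=z=(z',\gamma(z'))$, we get $\|\psi\|_{C^4(Y)}\le C$. Testing (3.1) for $y+\zeta$ at $z'+\xi$ gives
$$\psi(y+\zeta)\ge\psi(y)+z\cdot\zeta+(\xi,\nabla\gamma(z')\cdot\xi)\cdot\zeta-C|\xi|^2 .$$
Choosing the tangent vector $(\xi,\nabla\gamma(z')\cdot\xi)$ to be a small multiple of $\zeta^T$, we obtain (3.2).

Since $u$ is Lipschitz and $|\gamma|\le M|x'|^2$, we have $u(x',0)\le C|x'|^2$ for small $x'$. So Lemma 3.2 gives (A3). The same argument works on the tangent plane at any other point of $\Lambda$, so $u$ is not affine on a segment ending in $\Lambda$. By Lemmas 3.1(iii) and 2.4, for small $\rho$ the faces meeting $B_\rho$ are points, and $u$ is smooth in $B_\rho\setminus\Lambda$.

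If $y\in\partial u(x)$, then $y'\cdot\xi\le C|\xi|^2+C|x|$ for small $\xi\in\mathbb R^{n-1}$. Hence $|y'|\le C|x|^{1/2}$, and for small $\rho$ the set $\partial u(B_\rho)$ lies well inside $Y$.

Finally, let $\ell$ support $u$ at $x\in B_\rho$ with slope $y$. Then
$$x\cdot y-u(x)-\psi(y)=\min_{|\xi|\le\rho_0}\{\varphi(\xi)-\ell(\xi,\gamma(\xi))\}.$$
We have $\ell\le u\le\varphi$ on $\Gamma$, and $\ell=u$ only at $x$. So the minimum is positive if $x\notin\Lambda$. If $x\in\Lambda$, it is zero and is attained at $\xi=x'$. This proves (A1) and (A2). ∎

We turn to Theorem 1.2. After shrinking $\Omega$, we may assume that it is bounded and that $v,\psi,g$ keep their regularity on $\overline\Omega$, with $g>0$ there. We regard $K$ as a subset of $\overline\Omega$ and set
$$u(x)=\max_{y\in\overline\Omega}\{x\cdot y-v(y)\},\qquad X=\{x:\partial u(x)\subset\Omega\},\qquad\Lambda=\nabla\psi(K).$$
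Then $X$ is open, $\Lambda$ is closed, and $\partial u(x)$ is the face of $v$ with slope $x$. For $x\in\Lambda$, the supporting function of $v$ with slope $x$ lies below $\psi$. Hence
$$x\in\Lambda,\ \ y\in\partial u(x)\cap\Omega\quad\Longrightarrow\quad y\in K,\ \ \nabla\psi(y)=x.\tag{3.3}$$

Next we claim that
$$\int_{\partial u(U)}g=|U|\quad\text{for compact } U\subset X\setminus\Lambda.\tag{3.4}$$
Let $\mathcal N\subset\Omega$ be the null set where $v$ is not differentiable. Since $\det D^2v\le g$, we have $|\partial v(\mathcal N)|=0$, and therefore $|\partial v(\partial u(U))|=|U|$. Moreover $\partial u(U)\cap K\subset\mathcal N$, because $\nabla\psi(y)\in\partial v(y)$ on $K$. Now (3.4) follows from (1.5).

**Lemma 3.4.** *If $x_0\in\Lambda\cap X$, then $v$ is differentiable at every $y_1\in\partial u(x_0)$.*

*Proof.* Subtracting an affine function, we assume that $x_0=0$, $v\ge\psi\ge0$, and $\partial u(0)=\{v=0\}\subset\Omega$.

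**Step 1.** We show that $\partial v(y_1)\subset X$, by adapting the argument of [C1]. Let $x\in\partial v(y_1)$ and $\ell(y)=x\cdot(y-y_1)$. It is enough to prove $\{v=\ell\}\subset\{v=0\}$.

If this fails, then $v=\ell>0$ on an open segment issuing from $y_1$. Since $\nabla\psi(y_1)=0$, we can choose $z$ on this segment so close to $y_1$ that $z\notin K$ and $\{v\le h\}\subset\Omega$, where $h=2\ell(z)$. For $0<\epsilon<1/2$ put
$$w=v-(1-\epsilon)\ell-\epsilon h,\qquad U=\{w<0\}.$$
Then $w\ge\epsilon(v-h)\ge-\epsilon h=w(y_1)$. Thus $U\subset\{v<h\}$. Also $y_1,z\in U$, and $\ell>-2\epsilon h$ in $U$.

For some $t>0$ independent of $\epsilon$, the subset $z+t(U-z)$ of $U$ avoids $K$. By Lemma 2.2, $|U|\le C(\epsilon h)^{n/2}$. Lemma 2.3 then gives
$$(\epsilon h)^n\le C\epsilon|U|^2\le C\epsilon(\epsilon h)^n,$$
with $C$ independent of $\epsilon$. This is false for small $\epsilon$.

**Step 2.** The set $\partial v(y_1)$ is a compact face of $u$ contained in $X$. If it is not $\{0\}$, it has an extreme point $x\ne0$. By (3.4) and Lemma 2.4(i), $x\in\Lambda$. Then (3.3) gives $x=\nabla\psi(y_1)=0$, a contradiction. ∎

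**Proposition 3.5.** *In the situation of Theorem 1.2, subtract $\ell$ from $v$ and $\psi$. Then $(u,\psi,\Lambda)$ is admissible in a small ball, and $v$ is $C^1$ near $y_0$.*

*Proof.* We have $u(0)=0$ and $0\in\Lambda\cap X$. By Lemma 3.4, $u$ is not affine on a segment ending in $\Lambda\cap X$. In particular (A3) holds for some $\sigma$. By Lemma 3.1(iii), for small $\rho$ every face of $u$ meeting $B_\rho\Subset X$ is a point. Since $\partial v(y)\subset B_\rho$ for $y$ near $y_0$, the function $v$ is $C^1$ there.

Take $Y=\Omega$. Then (A1) is (3.3). By (3.4) and Lemma 2.4, $u$ is a smooth solution of $\det D^2u=1/g(\nabla u)$ in $B_\rho\setminus\Lambda$. For $x$ in this set, $y=\nabla u(x)$ is not in $K$, since otherwise $u$ would be affine on $[x,\nabla\psi(y)]$. This proves (A2). ∎

## 4. Shape of Sections

In this section and the next, $(u,\psi,\Lambda)$ is admissible, $v$ is the Legendre transform of $u$, and $h_0,\rho_1$ are as in Lemma 3.1. At $x\in B_\rho\setminus\Lambda$ we write
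$$y=\nabla u(x),\qquad p=(v-\psi)(y)>0,\qquad q=\nabla(v-\psi)(y)=x-\nabla\psi(y),\qquad r=|q|,$$
$$A=D^2u(x),\qquad \mu=\text{the largest eigenvalue of }A,\qquad N=\operatorname{tr}A^{-1}.$$
Since $\det A\le C$,
$$N\ge c\,\mu^{1/(n-1)}.\tag{4.1}$$

**Lemma 4.1.** *Let $x\in B_{\rho_1}\setminus\Lambda$.*

*(i) We have $p\le1$, $\ p\mu\le C$, $\ Aq\cdot q\le Cp$ and $r^2\le CpN$.*

*(ii) If $A^{-1}\zeta\cdot\zeta\le c_0^2p$, then $y\pm\zeta\in Y$ and $\psi(y+\zeta)+\psi(y-\zeta)-2\psi(y)\le4p$.*

*(iii) If $\mu$ exceeds a universal constant, there is $\hat x\in B_\rho\setminus\Lambda$ with*
$$|\nabla u(\hat x)-y|\le\sqrt p,\qquad\mu(\hat x)\ge\mu/2,\qquad r(\hat x)\ge r+c\sqrt{pN}.$$

*Proof.* Let $x_1\in\Lambda$ and $y_1\in\partial u(x_1)$. By (A1) and the convexity of $\psi$,
$$u(x_1)=x_1\cdot y_1-\psi(y_1)\ge x_1\cdot y-\psi(y)=u(x)+y\cdot(x_1-x)+p.$$
So $S_p(x)$ does not meet $\Lambda$. Taking $x_1=0$ gives $p\le2M|x|\le h_0\le 1$, so $S_p(x)\subset B_{\rho/2}$. Hence Lemma 2.5 applies with $h=p$, and $v>\psi$ on the ellipsoid $E$.

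Since $E\subset B_M$, we have $p\mu\le C$. For $y+\zeta\in E$, using $D^2(v-\psi)\le2A^{-1}$ in $E$,
$$0<(v-\psi)(y+\zeta)\le p+q\cdot\zeta+A^{-1}\zeta\cdot\zeta\le2p+q\cdot\zeta.$$
Minimizing over $\zeta$ gives $Aq\cdot q\le Cp$, and so $r^2\le CpN$. This proves (i).

For (ii), the second difference of $\psi$ is at most $v(y+\zeta)+v(y-\zeta)-2v(y)+2p\le4p$.

For (iii), note that $N$ is large by (4.1). Given a unit vector $e$, put $\hat y=y+c_0\sqrt{p/N}\,e\in E$ and $\hat x=\nabla v(\hat y)$. The first two inequalities hold, and
$$r(\hat x)\ge q(\hat x)\cdot e\ge q\cdot e+c_0\sqrt{p/N}\,\big(\tfrac12A^{-1}e\cdot e-C\big).\tag{4.2}$$
Let $c_1=c_0/(8n)$. There are two cases.

*Case 1: $r\le c_1\sqrt{pN}$.* Choose $e$ with $A^{-1}e\cdot e\ge N/n$ and $q\cdot e\ge0$. Then (4.2) gives $r(\hat x)\ge2c_1\sqrt{pN}\ge r+c_1\sqrt{pN}$.

*Case 2: $r>c_1\sqrt{pN}$.* Choose $e=q/r$. By (i),
$$A^{-1}e\cdot e\ge(Ae\cdot e)^{-1}\ge cr^2/p\ge cN,$$
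and (4.2) again gives the result. ∎

## 5. Weighted Pogorelov Estimate

No nondegeneracy of $\psi$ is used in this section.

**Theorem 5.1.** *If $(u,\psi,\Lambda)$ is admissible, then*
$$\big(|q|+\sqrt p\,\big)\,|D^2u|\le C\quad\text{in }B_c\setminus\Lambda.$$

*Proof.* Let $\kappa=\sigma(\rho_1)$, $\delta=1/(2n-1)$ and $\epsilon>0$. On $B_\rho\setminus\Lambda$ define
$$\eta=\kappa-v(y),\qquad\Phi=r+r^{1+\delta}-\epsilon,\qquad U=\{\eta>0,\ \Phi>0\}.$$
By Lemma 3.1(i), $\eta\le\kappa$ and $U\subset B_{\rho_1}$. By (A1), $q(x)\to0$ as $x$ approaches $\Lambda$. Hence $\overline U$ is a compact subset of $B_\rho\setminus\Lambda$. On $U$ put
$$Z=\beta\log\eta+\frac\omega2|y|^2-p^\delta,\qquad W=\mu\,\Phi\,e^{Z},$$
where the universal constants $\omega$ and $\beta\geq 8n$ are fixed in Step 2.

The function $W$ vanishes on $\partial U$. If $U\neq\emptyset$, it attains its maximum $H$ at some $\bar x\in U$. We will bound $H$ independently of $\epsilon$, so we assume that $H$ is large. In Steps 1–4, all quantities are evaluated at $\bar x$.

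**Step 1. Size of the quantities at $\bar x$.** Since $\Phi\le Cr$,
$$\mu\,r\,\eta^\beta\ge cH.\tag{5.1}$$
So $\mu$ and $N$ are large, and $p\le C/\mu\le Cr\eta^\beta/H$. In particular $\sqrt p\le\eta/2$.

As $v$ is $1$-Lipschitz, the point $\hat x$ of Lemma 4.1(iii) satisfies $\eta(\hat x)\ge\eta/2$ and $\Phi(\hat x)\ge c\sqrt{pN}$. Then $W(\hat x)\le W(\bar x)$ gives $\Phi\ge c\sqrt{pN}$. Together with Lemma 4.1(i), this shows that
$$\Phi,\quad r\quad\text{and}\quad\sqrt{pN}\quad\text{are comparable.}\tag{5.2}$$

By (4.1), (5.1) and (5.2), $N^{2n-2}\ge cH^2/(pN)$, that is, $Np^\delta\ge cH^{2\delta}$. Also $p/r\le C/H$. We conclude that
$$\frac1{r\eta}\le\frac CH\,\mu,\qquad\frac1{r^2}\le CH^{-2\delta}p^{\delta-1},\qquad p^{\delta-1}\le CH^{-\delta}r^{\delta-2}N.\tag{5.3}$$

**Step 2. The linearized operator.** Rotate the coordinates so that $A=\operatorname{diag}(\mu_1,\dots,\mu_n)$ with $\mu_1=\mu$. Then $\log u_{11}+\log\Phi+Z$ has a local maximum at $\bar x$. Write
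$$G=\log F,\qquad L=u^{ij}\partial_{ij}-G_{y_i}\partial_i,\qquad B=D^2\psi(y)\ge0,\qquad T=\operatorname{tr}(AB)\ge0,$$
$$a_i=\partial_i\log u_{11},\qquad b_i=\partial_i\log\Phi,\qquad Z_i=\partial_iZ.$$
Differentiating the equation gives $Lu_k=G_{x_k}$. So for any function $\Psi$ of $y$,
$$L\Psi(y)=\operatorname{tr}(AD^2\Psi)+G_x\cdot\nabla\Psi.\tag{5.4}$$

Differentiating once more gives $Lu_{11}\ge\sum_{i,j}u_{1ij}^2/(\mu_i\mu_j)-C\mu^2$. We keep the terms with $i=1$, $j=1$ or $i=j$. For the last ones we use the Cauchy–Schwarz inequality and $\sum_{i\ge2}u_{1ii}/\mu_i=-a_1+O(\mu)$. This yields
$$L\log u_{11}\ge\frac{a_1^2}{2n\mu}+\sum_{i\ge2}\frac{a_i^2}{\mu_i}-C_0\mu,\tag{5.5}$$
with $C_0=C_0(n,M)$. We fix
$$\omega=C_0+3,\qquad\beta=\max\{8n,\ 4\omega^2M^2\}.$$

Each $\psi_{ii}$ is nonnegative and bounded in $C^2$ on $B_{1/M}(y)$. Taylor's formula gives Glaeser's inequality $|\nabla\psi_{ii}(y)|\le C\sqrt{\psi_{ii}(y)}$. Hence by (5.4)
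$$|Lq|\le C+C\sum_i\mu_i\sqrt{\psi_{ii}}\le C\big(1+\sqrt{\mu T}\big).$$
Since $Dq=I-BA$,
$$\sum_ku^{ij}\partial_iq_k\partial_jq_k=N-2\operatorname{tr}B+\operatorname{tr}(BAB)\ge N/2.$$
As a function of $q$, $\Phi$ has bounded gradient and Hessian at least $\delta r^{\delta-1}I$. By (5.2) and Young's inequality,
$$L\log\Phi\ge c\,r^{\delta-2}N-\mu-C\frac{1+T}{r^2}-\sum_i\frac{b_i^2}{\mu_i}.\tag{5.6}$$

Next, $Z_i=\mu_iw_i$, where
$$w=-\frac{\beta x}\eta+d,\qquad d=\omega y-\delta p^{\delta-1}q .$$
By (5.4),
$$LZ\ge\omega\mu+\delta p^{\delta-1}(T-C)+\delta(1-\delta)p^{\delta-2}Aq\cdot q-\frac C\eta-\beta\frac{Ax\cdot x}{\eta^2}.$$
The last term is at most $\frac2\beta(Aw\cdot w+Ad\cdot d)$ in absolute value. By the choice of $\beta$, and since $p\le1$,
$$\frac2\beta Ad\cdot d\le\frac4\beta\big(\omega^2M^2\mu+\delta^2p^{2\delta-2}Aq\cdot q\big)\le\mu+\delta(1-\delta)p^{\delta-2}Aq\cdot q .$$
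Therefore
$$LZ\ge(\omega-1)\mu+\delta p^{\delta-1}T-Cp^{\delta-1}-\frac C\eta-\frac2\beta\sum_i\frac{Z_i^2}{\mu_i}.\tag{5.7}$$

**Step 3. The gradient terms.** At $\bar x$ we have $a_i+b_i+Z_i=0$. Write $b=\theta-\tau$, where $\theta=\Phi^{-1}D_q\Phi$ and $\tau=AB\theta$. Then
$$|\theta|\le\frac Cr,\qquad\sum_i\frac{\tau_i^2}{\mu_i}=BAB\theta\cdot\theta\le\frac{CT}{r^2},\qquad|w|\le\frac C\eta+p^{\delta-1}r.$$
For $i=1$ we use $Z_1^2\le2a_1^2+2b_1^2$ and $\beta\ge8n$ to get
$$\frac1\mu\Big(\frac{a_1^2}{2n}-b_1^2-\frac2\beta Z_1^2\Big)\ge-\frac{2b_1^2}\mu\ge-C\frac{1+T}{r^2}.\tag{5.8}$$
For $i\ge2$ we use $a_i^2-b_i^2=Z_i^2+2\theta_iZ_i-2\tau_iZ_i$ and $1-2/\beta\ge1/2$ to get
$$\frac1{\mu_i}\Big(a_i^2-b_i^2-\frac2\beta Z_i^2\Big)\ge2\theta_iw_i-\frac{2\tau_i^2}{\mu_i}\ge-C\Big(\frac1{r\eta}+p^{\delta-1}+\frac T{r^2}\Big).\tag{5.9}$$

**Step 4. The bound for $H$.** Adding (5.5)–(5.7) and using (5.8) and (5.9), we find
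$$0\ge\mu+\delta p^{\delta-1}T+c\,r^{\delta-2}N-C\Big(\frac1{r\eta}+\frac T{r^2}+\frac1{r^2}+p^{\delta-1}\Big).$$
If $H$ is large, (5.3) shows that the first negative term is absorbed by $\mu$, the second by $\delta p^{\delta-1}T$, and the last two by $c\,r^{\delta-2}N$. The right hand side is then positive, a contradiction. So $H\le C$. Letting $\epsilon\to0$, we get
$$\eta^\beta\,r\,\mu\le C\quad\text{in }\{\eta>0\}.\tag{5.10}$$

**Step 5. Conclusion.** In $B_c\setminus\Lambda$ we have $\eta\ge\kappa/2$ by Lemma 3.1(i). Since $r$ and $p$ are bounded, we need only consider points where $\mu$ is large. There $p\le C/\mu$ is small, so the point $\hat x$ of Lemma 4.1(iii) has $\eta(\hat x)\ge\kappa/4$. Applying (5.10) at $\hat x$ gives $(r+c\sqrt{pN})\mu\le C$. As $N\ge1$, the theorem follows. ∎

## 6. Examples

In this section we prove Theorem 1.3.

**Example 6.1.** Fix $1\le k\le n-1$. Write $y=(y_1,\tilde y,b)\in\mathbb R\times\mathbb R^{n-k-1}\times\mathbb R^k$, and let
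$$\psi(y)=\tfrac12\big(y_1^2+|\tilde y|^2\big),$$
so that $D^2\psi$ has rank $n-k$. For a function $Q(a,b)$ with $a\in\mathbb R$, put $Q''=D_b^2Q$ and $\xi=\nabla_bQ_a$. By the Cauchy–Kovalevskaya theorem, there is a unique analytic solution near the origin of
$$-Q_{aa}=\frac{\det Q''+(\operatorname{cof}Q'')\,\xi\cdot\xi}{1-\det Q''},\qquad Q(0,b)=0,\qquad Q_a(0,b)=\tfrac12|b|^2,\tag{6.1}$$
where $\operatorname{cof}Q''=1$ if $k=1$. It is even in $b$, and $Q''=aI+O(a^2)$. So for small $a_0$ and $|b|$ we have $Q''>0$ and $s:=-Q_{aa}>0$ when $0<a\le a_0$. In a small ball $\Omega$ around $0$, define
$$v(y)=\psi(y)+\max_{0\le a\le a_0}\{ay_1+Q(a,b)\}.$$

The function $v$ is convex and $v\ge\psi$. The maximum point $a=a(y)$ is unique, so $v\in C^1$ and
$$\nabla v=(y_1+a,\ \tilde y,\ \nabla_bQ).$$
The contact set is $K=\{y_1\le-|b|^2/2\}$. It carries no Monge–Ampère mass, because $\nabla v(K)$ lies in a proper subspace.

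In $\Omega\setminus K$ we have $0<a<a_0$ and $y_1=-Q_a$. The Hessian of $v$ in the variables $(y_1,b)$ is
$$\begin{pmatrix}1&0\\0&Q''\end{pmatrix}+\frac1s\,(1,\xi)\otimes(1,\xi).$$
Its determinant is $\det Q''+s^{-1}\big(\det Q''+(\operatorname{cof}Q'')\xi\cdot\xi\big)$, which equals $1$ by (6.1). Thus $v$ solves (1.5) with $g=1$. Moreover $\{v=0\}=\{0\}$, so the hypotheses of Theorem 1.2 hold at $y_0=0$.

On $b=0$ we have $\xi=0$, so $s=a^k(1+O(a))$ and $y_1=\frac{a^{k+1}}{k+1}(1+O(a))$. Hence
$$v_1(y_1e_1)=(1+o(1))\big((k+1)y_1\big)^{1/(k+1)}\quad\text{as }y_1\to0^+ .$$
So $v$ is not $C^{1,\alpha}$ at $0$ for any $\alpha>1/(k+1)$.

**Example 6.2.** Take $k=1$ above, so that $b=y_n$ and $\psi=|y'|^2/2$. Let $u$ be the Legendre transform of $v$. Then $u(x',0)\le|x'|^2/2$, with equality on $\nabla v(K)$.

Since $\partial u(0)=\{0\}$, we have $\partial u(B_\rho)\subset\Omega$ for small $\rho$. For compact $U\subset B_\rho$,
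$$|U|=|\nabla v(\partial u(U))|=|\partial u(U)\setminus K|.$$
So $\det D^2u\ge1$, with equality outside $\nabla v(K)$. After a quadratic rescaling, $u$ solves (1.1) with $f=1$, $\gamma=0$ and $\varphi=|x'|^2/2$.

For small $b>0$, the equation $a=Q_a(a,b)$ has a solution $a=\frac12b^2+O(b^3)$. At $y=(-a,0,b)$ we get $\nabla v=x_ne_n$, where $x_n=Q_b=\frac12b^3+O(b^4)$. Therefore
$$u_n(x_ne_n)=b=(1+o(1))(2x_n)^{1/3}\quad\text{as }x_n\to0^+ .$$
So $u$ is not $C^{1,\alpha}$ up to $\Gamma$ for any $\alpha>1/3$. This completes the proof of Theorem 1.3. ∎

## 7. Optimal Regularity

**Proof of Theorem 1.1.** By Proposition 3.3, Lemma 4.1 and Theorem 5.1 apply, with constants depending only on $n$ and $M$. Fix $x\in B_c\setminus\Lambda$ and let $z=\nabla\psi(y)\in\Gamma$, so that $q=x-z$.

By (3.2) and Lemma 4.1(ii), $|\zeta^T|^2\le Cp$ whenever $A^{-1}\zeta\cdot\zeta\le c_0^2p$. By homogeneity, $|\zeta^T|^2\le CA^{-1}\zeta\cdot\zeta$ for all $\zeta$. Taking $\zeta=A\xi$ with $\xi\in T_z\Gamma$, and using $A\xi\cdot\xi\le|\zeta^T||\xi|$, we obtain
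$$A\xi\cdot\xi\le C|\xi|^2\quad\text{for }\xi\in T_z\Gamma.\tag{7.1}$$

To prove (1.4) we may assume that $\mu$ is large. Let $\nu$ be a unit normal to $\Gamma$ at $z$, and write $q=q^T+t\nu$. By (7.1), $A\nu\cdot\nu\ge\operatorname{tr}A-C\ge\mu/2$. Using Lemma 4.1(i), (7.1) and Theorem 5.1,
$$\tfrac12\mu t^2\le2Aq\cdot q+2Aq^T\cdot q^T\le C(p+r^2)\le C\mu^{-2}.$$
Hence
$$\operatorname{dist}(x,\Gamma)\le|t|+C|q^T|^2\le C\mu^{-3/2},$$
which is (1.4).

Finally, take two points near $0$ on the same side of $\Gamma$, at distance $d$ from each other. Move both vertically away from $\Gamma$ by $Cd$, and join the new points by a segment. Integrating (1.4) along this path shows that the two gradients differ by at most $Cd^{1/3}$. After decreasing $c$, this proves the theorem. ∎

**Proof of Theorem 1.2.** By Proposition 3.5, $v$ is $C^1$ in a small ball $O$ around $y_0$. By (3.3), $\nabla v$ maps $O\setminus K$ into $B_c\setminus\Lambda$ if $O$ is small. Since $D^2v=A^{-1}$, Theorem 5.1 gives
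$$D^2v\ge c\,r\,I\quad\text{in }O\setminus K,\qquad r=|\nabla(v-\psi)|.\tag{7.2}$$

Suppose $\operatorname{rank}D^2\psi(y_0)\ge n-k$. Then there are a subspace $V$ of dimension $n-k$ and $\lambda,s>0$ such that $\psi_{ee}\ge\lambda$ in $B_{2s}(y_0)$ for all unit vectors $e\in V$. We shrink $O$ so that $O\subset B_s(y_0)$ and $4p<\lambda s^2$ in $O$. For $y\in O\setminus K$, apply Lemma 4.1(ii) with
$$\zeta=te,\qquad t=\min\big\{s,\ c_0\sqrt{p/v_{ee}(y)}\big\}.$$
It gives $\lambda t^2\le4p$. So $t<s$, and hence $v_{ee}(y)\ge\lambda c_0^2/4$.

Thus the $n-k$ largest eigenvalues of $D^2v$ are at least $c$. The other $k$ are at least $cr$ by (7.2). Since $\det D^2v\le C$,
$$r^k\,|D^2v|\le C\quad\text{in }O\setminus K.\tag{7.3}$$
For $k=n-1$, (7.3) follows from (7.2) alone, without any assumption on the rank.

The map $|q|^kq$, with $q=\nabla(v-\psi)$, is continuous in $O$ and vanishes on $K$. Where it does not vanish it is $C^1$, and its derivative is bounded by (7.3). So it is Lipschitz in $O$. The inverse of $\xi\mapsto|\xi|^k\xi$ is Hölder continuous with exponent $1/(k+1)$. Therefore $\nabla v\in C^{0,1/(k+1)}(O)$. ∎

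**Remark 7.1.** For flat $\Gamma$ the proof also describes the singular part of the Monge–Ampère measure. By (7.1) and (1.4), $|u_{ij}|\le C$ and $|u_{in}|\le C|x_n|^{-1/3}$ for $i,j<n$. Given two points of $\Gamma$ at distance $d$, integrate along a path that rises to height $d^{3/2}$. This shows that both one-sided normal derivatives are $C^{1/2}$ on $\Gamma$.

On $\Lambda$, the set $\partial u(x)$ is a vertical segment over $\nabla\varphi(x')$ whose length is the jump $[u_n]$. The jump is zero on $\Gamma\setminus\Lambda$. So near $0$,
$$\det D^2u=f\,dx+[u_n]\det D^2\varphi\ \mathcal H^{n-1}|_\Gamma,\qquad[u_n]\in C^{1/2}(\Gamma).$$
This exponent is optimal too, since $[u_n]=2\sqrt{2\max\{-x_1,0\}}$ in Example 6.2.
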